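\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Ric}{\widetilde{\operatorname{Ric}}}
\newcommand{\B}{\mathbf B}

\begin{document}

\title[A volume preserving flow in warped product spaces]
{A short proof of the Guan--Li--Wang theorems on a volume preserving flow
in warped product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guan, Li and Wang proved that a locally defined volume preserving flow
deforms graphs in a class of warped product spaces to level sets, and they
deduced an isoperimetric inequality. We give a short proof of both theorems.
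The flow is a heat equation $v_t=\dv(\omega^{-1}\nabla v)$ on the base, and
$\omega$ itself obeys a maximum principle. This fact and the monotonicity of
area both come from the Bochner formula for one vector field on the base.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemannian manifold $(\B^n,\tilde g)$ and a smooth
function $\phi>0$ on an interval $[r_0,\bar r]$. Give
$\mathbf N^{n+1}=[r_0,\bar r]\times\B^n$ the metric
\[
  \bar g=dr^2+\phi(r)^2\tilde g .
\]
We call a hypersurface \emph{graphical} if it has the form $r=\rho(p)$ with
$\rho\in C^\infty(\B^n)$. Let $\nu$ be its unit normal on the side of
increasing $r$, let $H$ be its mean curvature, and let
$u=\langle\phi\,\partial_r,\nu\rangle$. The flow
\begin{equation}\label{flow}
  \frac{\partial F}{\partial t}=(n\phi'-uH)\nu
\end{equation}
was introduced by Guan and Li \cite{GL} in space forms. Guan, Li and Wang
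\cite{GLW} studied it in $\mathbf N^{n+1}$, for $n\ge2$, under the conditions
\begin{equation}\label{condition}
  \Ric\ge(n-1)K\tilde g,\qquad
  0\le Q:=(\phi')^2-\phi\phi''\le K\ \text{ on }[r_0,\bar r].
\end{equation}
Here $K>0$ is a constant and $\Ric$ is the Ricci tensor of $\tilde g$.

We reprove their two main theorems. The first is stated under hypotheses
weaker than \eqref{condition}, so it contains \cite[Theorem 1.1]{GLW}.

\begin{theo}\label{main}
Suppose that $n\ge1$, $\Ric\ge0$, and $Q\ge0$ on $[r_0,\bar r]$. For every
smooth graphical $M_0$, the flow \eqref{flow} starting from $M_0$ has a smooth
graphical solution $r=\rho(\cdot,t)$ for all $t\ge0$. Moreover, there are
$r^*\in[r_0,\bar r]$ and $\alpha>0$ such that, for every $k$,
\[
  \|\rho(\cdot,t)-r^*\|_{C^k(\B^n)}\le C_k e^{-\alpha t}.
\]
\end{theo}

Let $A(r)$ be the area of $\{r\}\times\B^n$ and $V(r)$ the volume of
$[r_0,r]\times\B^n$. Since $V$ is strictly increasing, the relation
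$A(r)=\xi(V(r))$ defines a function $\xi$. The second result is
\cite[Theorem 1.2]{GLW}.

\begin{theo}\label{main2}
Suppose that $n\ge2$ and that \eqref{condition} holds. If $\Omega$ is the
region between $\{r=r_0\}$ and a smooth graphical hypersurface $M$, then
\begin{equation}\label{iso}
  \Area(M)\ge\xi(\Vol(\Omega)).
\end{equation}
If also $Q<K$ on $[r_0,\bar r]$ or $\Ric>(n-1)K\tilde g$, then equality holds
exactly when $M$ is a level set of $r$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item[(i)] The gradient estimate of \cite{GLW} already does without the bound
$Q\le K$, but its exponential decay comes from $\Ric>0$. The case $K=0$ is
treated separately in \cite[Section 7]{GLW}, and the case $n=1$ by Cant
\cite{C}. Both arguments give convergence without an exponential rate.
Theorem \ref{main} covers these cases at once.
\item[(ii)] The condition $Q\ge0$ cannot simply be dropped. V\'etois \cite{V}
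constructed solutions with $n=1$ whose gradient blows up when it fails.
\end{enumerate}
\end{rema}

The main difficulty is the gradient estimate. The maximum principle is applied
to $|\nabla\rho|^2/\phi^2$ in \cite{GL} and to $|\nabla\rho|^2$ in \cite{GLW}.
Both choices produce a term of indefinite sign which is linear in the second
derivatives of $\rho$. That term is removed either by completing a square and
balancing the remainder against the lower order terms, or by first bounding
$H$ from above. Li and Pan \cite{LP} and Flynn and Reznikov \cite{FR} extended
the flow to manifolds with a conformal vector field. In warped products their
hypotheses include $\phi'>0$, which \eqref{condition} does not require. The
doubling of variables argument in \cite{V} concerns a spherical base and
initial data with small modulus of continuity.

We keep the general plan of \cite{GL,GLW} and change the test function. The
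flow can be written as
\[
  v_t=\dv\Big(\frac{\nabla v}{\omega}\Big),\qquad
  v=\int_{r_0}^{\rho}\phi^n\,dr,\qquad
  \omega=\sqrt{\phi(\rho)^2+|\nabla\rho|^2}.
\]
We apply the maximum principle to $\omega$, the reciprocal of the diffusion
coefficient. The indefinite term then cancels exactly, and nothing has to be
absorbed. A bound for $\omega$ is all that is needed, because the Poincar\'e
inequality turns it into exponential convergence. The Bochner formula behind
this bound also gives the monotonicity of area. Thus we never compute the
second fundamental form or the curvature of $\bar g$, and we use neither the
Codazzi equation nor a Minkowski identity. Apart from textbook facts, the only
outside input is the classical regularity theory of quasilinear parabolic
equations, which \cite{GLW} uses as well. It is stated in Section
\ref{proofs}.

Several ingredients are not new. The divergence structure of the principal part
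was observed in \cite{GL}, and equation \eqref{rho} below appears in \cite{V}.
An $L^2$ argument is used for constant $\phi$ in \cite[Section 7]{GLW}.
Proposition \ref{mono} is the monotonicity formula of \cite{GLW}, and its proof
is a counterpart on the base of their Minkowski identity; Cant \cite{C} obtained
a formula on the base for $n=1$. To our knowledge, the maximum principle for
$\omega$ has not been used for this flow before.

In Section \ref{bochner} we derive the scalar equation and the monotonicity of
area. Section \ref{c1} contains the $C^0$ and $C^1$ estimates, and Section
\ref{proofs} completes the proofs.

\section{A Bochner identity and the monotonicity}\label{bochner}

From now on all derivatives, norms and integrals are taken on
$(\B^n,\tilde g)$, and functions of $r$ are evaluated at $\rho$. We write
$Z(f)$ for the derivative of $f$ along a vector field $Z$. We extend $\phi$ to
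a smooth positive function on $\mathbb R$; by Proposition \ref{C0}, the choice
of extension plays no role. Set
\[
  \omega=\sqrt{\phi^2+|\nabla\rho|^2},\qquad
  Z=\frac{\nabla\rho}{\omega},\qquad
  \sigma=\dv Z,\qquad
  \kappa=\frac{\phi'}{\phi},\qquad
  \beta=\frac{\phi\phi'}{\omega}.
\]
The definitions give
\begin{equation}\label{basic}
  |Z|^2=1-\frac{\phi^2}{\omega^2},\qquad
  Z(\rho)=\omega|Z|^2,\qquad
  \kappa\omega-\beta=\kappa Z(\rho),\qquad
  \kappa'=-\frac{Q}{\phi^2}.
\end{equation}
Differentiating $\omega^2$ in space, and in time along any family of graphs,
gives
\begin{equation}\label{domega}
  \nabla\omega=\phi\phi'Z+\nabla_Z\nabla\rho,\qquad
  \omega_t=\beta\rho_t+Z(\rho_t).
\end{equation}

\begin{lemm}\label{equation}
The mean curvature of a graph satisfies $\phi H=n\beta-\sigma$. For graphs,
the flow \eqref{flow} is equivalent, up to reparametrization, to
\begin{equation}\label{rho}
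  \rho_t=\sigma+n(\kappa\omega-\beta).
\end{equation}
In terms of $v=\int_{r_0}^\rho\phi^n\,dr$, this equation is
\begin{equation}\label{heat}
  v_t=\dv(\phi^nZ)=\dv(\omega^{-1}\nabla v).
\end{equation}
\end{lemm}

\begin{proof}
A graph has area element $\phi^{n-1}\omega$, and
$\langle\partial_r,\nu\rangle=\phi/\omega$. Hence $u=\phi^2/\omega$, and a
family of graphs $M_t$ has normal speed $\phi\rho_t/\omega$. The first
variation formula therefore reads
\begin{equation}\label{first}
  \frac{d}{dt}\Area(M_t)=\int H\phi^n\rho_t=\int Hv_t .
\end{equation}
On the other hand, \eqref{domega}, integration by parts and \eqref{basic} give
\begin{align*}
  \frac{d}{dt}\int\phi^{n-1}\omega
  &=\int\phi^{n-1}\big[(n-1)\kappa\omega+\beta-\sigma
      -(n-1)\kappa Z(\rho)\big]\rho_t\\
  &=\int\phi^{n-1}(n\beta-\sigma)\rho_t .
\end{align*}
Since $\rho_t$ is arbitrary, $\phi H=n\beta-\sigma$. The normal speed equals
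$n\phi'-uH$ if and only if $\rho_t=n\kappa\omega-\phi H$, which is
\eqref{rho}. The parametrization in \eqref{flow} is recovered by integrating a
time-dependent vector field on $\B^n$. Finally, by \eqref{basic}, multiplying
\eqref{rho} by $\phi^n$ gives
$v_t=\phi^n(\sigma+n\kappa Z(\rho))=\dv(\phi^nZ)$.
\end{proof}

Define endomorphisms of $T\B^n$ by $Se=\nabla_eZ$ and
$Pe=e-\langle Z,e\rangle Z$. Then $\tr S=\sigma$, and $P$ is symmetric and
positive definite because $|Z|<1$.

\begin{lemm}
For every smooth $\rho$,
\begin{align}
  \dv(\nabla_ZZ)&=Z(\sigma)+\tr (S^2)+\Ric(Z,Z),\label{Bochner}\\
  \nabla_ZZ&=\omega^{-1}P\nabla\omega-\beta Z,\label{ZZ}\\
  \tr (S^2)&\ge\sigma^2/n.\label{CS}
\end{align}
\end{lemm}

\begin{proof}
The first identity is Bochner's formula, valid for any vector field:
\[
  \nabla_i(Z^j\nabla_jZ^i)
  =\nabla_iZ^j\,\nabla_jZ^i+Z^j\nabla_j\nabla_iZ^i+\Ric(Z,Z).
\]
Differentiating $\omega Z=\nabla\rho$ gives
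$\omega Se=\nabla_e\nabla\rho-e(\omega)Z$. Taking $e=Z$ and using
\eqref{domega}, we get \eqref{ZZ}. For general $e$, \eqref{domega} and
$PZ=\phi^2\omega^{-2}Z$ give
\[
  \omega Se=P\nabla_e\nabla\rho-\phi\phi'\langle Z,e\rangle Z
  =P\big(\nabla_e\nabla\rho-\kappa\langle\nabla\rho,e\rangle\nabla\rho\big).
\]
So $S=PT$ with $T$ symmetric. It is conjugate to $P^{1/2}TP^{1/2}$ and has
real eigenvalues, and \eqref{CS} is the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{mono}
Along \eqref{rho} the enclosed volume is constant. If $n\ge2$, then
\[
  \frac{d}{dt}\Area(M_t)=-\frac{n}{n-1}\int\phi^{n-1}E,
\]
where
\[
  E=\tr (S^2)-\frac{\sigma^2}{n}+\Ric(Z,Z)-(n-1)Q|Z|^2 .
\]
\end{prop}

\begin{proof}
The enclosed volume is $\int v$, which is constant by \eqref{heat}. Let
$Y=\nabla_ZZ-\frac{\sigma}{n}Z$. By \eqref{Bochner} and \eqref{basic},
\begin{align*}
  \dv Y&=E+\frac{n-1}{n}\big(Z(\sigma)+nQ|Z|^2\big),\\
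  Y(\rho)&=\frac\omega2 Z(|Z|^2)-\frac\sigma nZ(\rho)
          =-\phi\, Z\Big(\frac\phi\omega\Big)-\frac\sigma nZ(\rho).
\end{align*}
Differentiating $H=n\kappa\,\frac{\phi}{\omega}-\frac{\sigma}{\phi}$ along
$Z$ gives
\begin{align*}
  \phi Z(H)&=-nQ|Z|^2+n\kappa\phi\, Z\Big(\frac\phi\omega\Big)
             -Z(\sigma)+\kappa\sigma Z(\rho)\\
           &=-\big(Z(\sigma)+nQ|Z|^2\big)-n\kappa Y(\rho).
\end{align*}
Therefore
\[
  \dv(\phi^{n-1}Y)=\phi^{n-1}\big(\dv Y+(n-1)\kappa Y(\rho)\big)
  =\phi^{n-1}E-\frac{n-1}{n}\phi^nZ(H).
\]
Integrate this identity, and note that
$\frac{d}{dt}\Area(M_t)=-\int\phi^nZ(H)$ by \eqref{first} and \eqref{heat}.
\end{proof}

\section{The function $\omega$ and the $C^1$ estimate}\label{c1}

In this section $\rho$ is a smooth solution of \eqref{rho} on
$\B^n\times[0,T)$ whose initial value $\rho_0$ takes values in
$[r_0,\bar r]$.

\begin{prop}\label{C0}
We have $\min\rho_0\le\rho\le\max\rho_0$.
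\end{prop}

\begin{proof}
Regard \eqref{heat} as a linear parabolic equation for $v$. It has no zeroth
order term, so the maximum principle applies, and $v$ is a strictly increasing
function of $\rho$.
\end{proof}

\begin{theo}[Gradient estimate]\label{gradient}
If $\Ric\ge0$ and $Q\ge0$ on $[r_0,\bar r]$, then
\[
  \omega\le\Lambda:=\max\Big\{\max_{\B^n}\omega(\cdot,0),\
  \sqrt2\max_{[r_0,\bar r]}\phi\Big\}.
\]
\end{theo}

\begin{proof}
We compute at a maximum point of $\omega(\cdot,t)$, where $\nabla\omega=0$ and
$\nabla^2\omega\le0$. The divergence of \eqref{ZZ} at this point is
\[
  \dv(\nabla_ZZ)=\omega^{-1}\tr(P\nabla^2\omega)-\beta\sigma-Z(\beta)
  \le-\beta\sigma-Z(\beta).
\]
Since $\tr(S^2)\ge0$ by \eqref{CS}, the Bochner formula \eqref{Bochner} yields
\[
  \beta\sigma+Z(\sigma)\le-Z(\beta)-\Ric(Z,Z).
\]
The left side is exactly the contribution of $\sigma$ to
$\omega_t=\beta\rho_t+Z(\rho_t)$ when we substitute \eqref{rho}. Hence
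\[
  \omega_t\le n\beta(\kappa\omega-\beta)+nZ(\kappa\omega)-(n+1)Z(\beta)
  -\Ric(Z,Z).
\]
By \eqref{basic}, $\nabla\omega=0$ and $(\phi\phi')'=2(\phi')^2-Q$,
\begin{gather*}
  \beta(\kappa\omega-\beta)=(\phi')^2|Z|^2,\qquad
  Z(\kappa\omega)=-\frac{\omega^2}{\phi^2}\,Q|Z|^2,\\
  Z(\beta)=\big(2(\phi')^2-Q\big)|Z|^2 .
\end{gather*}
Thus
\begin{equation}\label{key}
  \omega_t\le-\Big[(n+2)(\phi')^2
  +\Big(\frac{n\omega^2}{\phi^2}-n-1\Big)Q\Big]|Z|^2-\Ric(Z,Z).
\end{equation}
If $\omega>\Lambda$ at the point, then $\omega^2>2\phi^2$ by Proposition
\ref{C0}, and \eqref{key} gives $\omega_t\le0$.

Now let $\varepsilon>0$ and $T'<T$. If the maximum of $\omega-\varepsilon t$
on $\B^n\times[0,T']$ exceeded $\Lambda$, it would be attained at a positive
time, at a point where $\omega>\Lambda$ and $\omega_t\ge\varepsilon$. We have
just excluded this. Letting $\varepsilon\to0$ and $T'\to T$ finishes the proof.
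\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{main2}}\label{proofs}

We use the following classical result. On a closed manifold, consider an
equation
\[
  \rho_t=a^{ij}(p,\rho,\nabla\rho)\nabla_i\nabla_j\rho+b(p,\rho,\nabla\rho)
\]
with smooth coefficients, $(a^{ij})$ positive definite, and smooth initial
data. \emph{It has a unique smooth solution on a maximal interval $[0,T)$. If
$|\rho|+|\nabla\rho|$ is bounded on this interval, then $T=\infty$ and
$\sup_{t\ge0}\|\rho(\cdot,t)\|_{C^k}<\infty$ for every $k$.} This combines
short time existence with the interior H\"older gradient and Schauder
estimates, applied on time intervals of fixed length; see
\cite[Chapters IV--VI]{LSU} or \cite[Chapters IV, VIII, XII]{L}.

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{rho} has the above form, with $(a^{ij})=\omega^{-1}P$. By
Proposition \ref{C0} and Theorem \ref{gradient}, its solution exists for all
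time, stays in $[r_0,\bar r]$, and is uniformly bounded in every $C^k$.

The mean value $\bar v$ of $v$ is independent of $t$. Define
$r^*\in[r_0,\bar r]$ by $\int_{r_0}^{r^*}\phi^n\,dr=\bar v$, so that $V(r^*)$
is the volume enclosed by $M_0$. Let $\lambda_1>0$ be the first nonzero
eigenvalue of $(\B^n,\tilde g)$. By \eqref{heat}, the bound $\omega\le\Lambda$
and the Poincar\'e inequality,
\[
  \frac{d}{dt}\int(v-\bar v)^2=-2\int\frac{|\nabla v|^2}{\omega}
  \le-\frac{2\lambda_1}{\Lambda}\int(v-\bar v)^2 .
\]
Since $|v-\bar v|\ge(\min_{[r_0,\bar r]}\phi)^n|\rho-r^*|$, it follows that
$\|\rho-r^*\|_{L^2}\le Ce^{-\lambda_1t/\Lambda}$. For an integer $m>k+n/2$,
Sobolev embedding and interpolation give
\[
  \|\rho-r^*\|_{C^k}^2\le C\|\rho-r^*\|_{W^{m,2}}^2
  \le C'\|\rho-r^*\|_{L^2}\,\|\rho-r^*\|_{W^{2m,2}} .
\]
The last factor is bounded in $t$, so the theorem holds with
$\alpha=\lambda_1/(2\Lambda)$.
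\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Run the flow from $M$. By Theorem \ref{main} and its proof, it converges
smoothly to the level set $r=r^*$ with $V(r^*)=\Vol(\Omega)$. By \eqref{CS}
and \eqref{condition},
\begin{equation}\label{Epos}
  E\ge\big(\Ric(Z,Z)-(n-1)K|Z|^2\big)+(n-1)(K-Q)|Z|^2\ge0 .
\end{equation}
Proposition \ref{mono} shows that the area does not increase. Hence
$\Area(M)\ge A(r^*)=\xi(\Vol(\Omega))$.

If equality holds, the area is constant in $t$, so $E\equiv0$ at $t=0$. Under
either strict hypothesis, \eqref{Epos} forces $Z\equiv0$, and $M$ is a level
set. Conversely, level sets give equality by the definition of $\xi$.
\end{proof}

\end{document}
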